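\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\R^{d\times N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Div}{div}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1}:}

\title{Existence and homogenization of nonlinear elliptic systems without the $\Delta_2$--condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monotone elliptic systems whose growth is governed by an anisotropic $\cN$--function that is only measurable in the spatial variable. First, we solve the Dirichlet problem without any $\Delta_2$--condition and without density of smooth functions. Second, we prove periodic homogenization in the same generality for single equations, for systems with isotropic growth, and for arbitrary systems under a Sobolev embedding in dimension $d-1$. For $(p,q)$--growth this embedding means $\frac1p-\frac1q\le\frac1{d-1}$. Third, we show that this range is optimal. For every pair of exponents outside it there is a convex, continuous, periodic integrand for which no choice of energy solutions converges as the period tends to zero.
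\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and $Y:=(0,1)^d$. This paper concerns the system
\begin{equation}\label{P}
\Div A\Big(\frac x\eps,\nabla u^\eps\Big)=\Div F\ \text{ in }\Omega,\qquad u^\eps=0\ \text{ on }\partial\Omega,
\end{equation}
for $u^\eps:\Omega\to\R^N$. We ask when it is solvable and when its solutions converge as $\eps\to0$. The operators $A:\R^d\times\Mat\to\Mat$ are those considered by Bul\'\i\v cek, Gwiazda, Kalousek and \'Swierczewska-Gwiazda in \cite{BGKS}:
\begin{enumerate}[label=(A\arabic*)]
\item $A$ is a Carath\'eodory mapping;
\item $A$ is $Y$--periodic in the first variable;
\item $A(y,\xi)\cdot\xi\ge c\big(M(y,\xi)+M^*(y,A(y,\xi))\big)$ for an $\cN$--function $M$ and some $c\in(0,1]$;
\item $(A(y,\xi)-A(y,\eta))\cdot(\xi-\eta)>0$ whenever $\xi\ne\eta$.
\end{enumerate}
Pointwise conditions are meant for a.a.\ $y$ and all matrices. The notation for $\cN$--functions and the associated spaces is recalled in Appendix~\ref{AppA}.

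Periodicity plays no role in the question of existence, so we first consider
\begin{equation}\label{P1}
\Div A(x,\nabla u)=\Div F\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
We call $u\in W^{1,1}_0(\Omega;\R^N)$ an \emph{energy solution} if $A(\cdot,\nabla u)\cdot\nabla u\in L^1(\Omega)$, the equation holds in the sense of distributions, and
\begin{equation}\label{EI}
\int_\Omega A(x,\nabla u)\cdot\nabla u\le\int_\Omega F\cdot\nabla u.
\end{equation}
The existence theorems known to us need an additional hypothesis. In \cite{BGKS} one of $M$, $M^*$ satisfies the $\Delta_2$--condition. In \cite{GSZ,CKL} smooth functions are modularly dense, which is guaranteed by suitable continuity of $M$ in $x$; see also the monograph \cite{Book}. The method of Zhikov and Pastukhova \cite{Zh09,ZP10} does not need density, but it works with power bounds whose exponents are restricted. Our first result removes these hypotheses. What remains is an integrability condition, which ensures that $L^M$ and $L^{M^*}$ lie between $L^\infty$ and $L^1$.

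\begin{Theorem}\label{T1}
Let $N\ge1$, let $A$ satisfy \textup{(A1), (A3), (A4)}, and let
\begin{equation}\label{Int}
\int_\Omega\sup_{|\xi|\le R}\big(M(x,\xi)+M^*(x,\xi)\big)\,dx<\infty\quad\text{for all }R>0.
\end{equation}
Then for every $F\in E^{M^*}(\Omega)$ problem \eqref{P1} has an energy solution $u$. It can be chosen so that
\begin{equation}\label{VI}
\int_\Omega(A(x,\nabla u)-F)\cdot\nabla(u-v)\le0
\end{equation}
for all $v\in W^{1,1}_0(\Omega;\R^N)$ with $\int_\Omega M(x,\nabla v/c)<\infty$.
\end{Theorem}

Uniqueness is not asserted. It fails in general because of the Lavrentiev phenomenon \cite{Zh95}.

For the limit $\eps\to0$ we assume, as in \cite{BGKS}, that
\begin{enumerate}[label=(M\arabic*)]
\item $M$ is $Y$--periodic in the first variable;
\item $m_1(|\xi|)\le M(y,\xi)\le m_2(|\xi|)$ for some $\cN$--functions $m_1,m_2$ on $[0,\infty)$.
\end{enumerate}
The expected limit problem is
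\begin{equation}\label{HP}
\Div\hat A(\nabla u)=\Div F\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\hat A$ is computed from a periodic solution $w_\xi$ of the cell problem:
\begin{equation}\label{CP}
\Div A(y,\xi+\nabla w_\xi)=0\ \text{ in }\R^d,\qquad \hat A(\xi)=\int_YA(y,\xi+\nabla w_\xi)\,dy.
\end{equation}
Energy solutions of the cell problem are defined as above, with \eqref{EI} replaced by $\int_YA(y,\xi+\nabla w_\xi)\cdot\nabla w_\xi\le0$.

For variable exponent growth this limit was studied in \cite{ZP11,ZP19,PC}. General $\cN$--functions were treated in \cite{BGKS19} under a condition of log-H\"older type. In \cite{BGKS} they were treated under the $\Delta_2$--condition for $M$ or $M^*$, provided that $N=1$ or that $W^1L^{m_1}\hookrightarrow L^{m_2}$ in dimension $d$. More is known for minimizers of integral functionals, even random ones. Ruf and Sch\"affner \cite{RS} need no $\Delta_2$--condition for convex integrands that are $p$--coercive with $p>d-1$ or compatible with componentwise truncation. Nonconvex integrands with isotropic growth are covered by \cite{APS}.

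We shall use neither a potential, nor continuity in $y$, nor the $\Delta_2$--condition. Since solutions are not unique, they have to be selected consistently in \eqref{P} and \eqref{CP}, and we do so by approximation. Call a pair $(A,M)$ with (A1)--(A4), (M1), (M2) \emph{regular} if $M$ satisfies the $\Delta_2$--condition, or if $m(|\xi|/K)\le M(y,\xi)\le m(K|\xi|)$ for some $\cN$--function $m$ and some $K\ge1$. For a regular pair, \eqref{P} and \eqref{CP} each have exactly one solution that admits all test functions with gradient in the corresponding Musielak--Orlicz space (Lemma~\ref{Lreg}). A \emph{regularization} of $A$ is a sequence of regular pairs $(A_n,M_n)$ such that
\begin{enumerate}[label=(R\arabic*)]
\item $A_n(y,\cdot)\to A(y,\cdot)$ locally uniformly for a.a.\ $y$;
\item (A3) and $m_1(|\xi|/K)\le M_n(y,\xi)\le m_2(K|\xi|)$ hold with $c,K$ independent of $n$;
\item if condition (C2) below fails, then every $M_n$ satisfies (C1).
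\end{enumerate}
We write $u^\eps_n$, $w_{n,\xi}$ and $\hat A_n$ for the corresponding solutions and homogenized operators. Under the hypotheses of the next theorem, one regularization is always given by
\begin{equation}\label{Visc}
A_n(y,\xi)=A(y,\xi)+\frac1n\,m_2(2|\xi|)\frac{\xi}{|\xi|^2}.
\end{equation}

\begin{Theorem}\label{T2}
Assume \textup{(A1)--(A4), (M1), (M2)} and one of the following conditions:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $M(y,\xi Q)=M(y,\xi)$ for all orthogonal $N\times N$ matrices $Q$;
\item $W^1L^{m_1}(Y')\hookrightarrow L^{m_2}(Y')$, where $Y'=(0,1)^{d-1}$.
\end{enumerate}
Then every regularization has a subsequence, independent of $\Omega$, $F$ and $\eps$, for which the following holds for all $F\in L^\infty(\Omega;\Mat)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $\hat A_n$ converge locally uniformly to a continuous, strictly monotone $\hat A$, and \eqref{HP} has a unique energy solution $u$.
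\item For fixed $\eps$ and $\xi$, the sequences $(u_n^\eps)_n$ and $(w_{n,\xi})_n$ have weak cluster points in $W^{1,1}$. All such cluster points $u^\eps$ and $w_\xi$ are energy solutions of \eqref{P} and of the cell problem, and $\hat A$ is given by \eqref{CP}.
\item For every choice of the cluster points $u^\eps$ we have, as $\eps\to0$,
\[
u^\eps\wto u\ \text{ in }W^{1,1}_0(\Omega;\R^N),\qquad A(\cdot/\eps,\nabla u^\eps)\wto\hat A(\nabla u)\ \text{ in }L^1(\Omega;\Mat).
\]
\end{enumerate}
\end{Theorem}

Condition (C1) holds if $N=1$ or if $M$ depends only on $y$ and $|\xi|$. Condition (C2) holds for every $m_2$ if $d=2$, or if $m_1$ grows at least like $t^p$ with $p>d-1$. It also follows from the embedding on $Y$ used in \cite{BGKS}, applied to functions independent of $y_d$. If $M$ or $M^*$ satisfies the $\Delta_2$--condition, Theorem~\ref{T2} applies to the very solutions constructed in \cite{BGKS}; see the end of Section~\ref{S4}.

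If $m_1$ and $m_2$ grow like $t^p$ and $t^q$, then (C2) reads $\frac1p-\frac1q\le\frac1{d-1}$. Our last result shows that this is exactly the range in which general systems can be homogenized.

\begin{Theorem}\label{T3}
Let $d\ge3$, $N\ge2$ and $1<p<q<\infty$ with $\frac1p-\frac1q>\frac1{d-1}$. There is a periodic $\cN$--function $M$ such that $M$ and $M^*$ satisfy the $\Delta_2$--condition,
\[
\tfrac1p|\xi|^p\le M(y,\xi)\le\tfrac1p|\xi|^p+C|\xi|^q,
\]
and $A=D_\xi M$ is jointly continuous, satisfies \textup{(A1)--(A4)} and has the following property. For every bounded Lipschitz domain $\Omega$ there is $F\in C^\infty(\overline\Omega;\Mat)$ such that every family $(u^\eps)_{\eps>0}$ of energy solutions of \eqref{P} satisfies
\[
\liminf_{\eps\to0}\int_\Omega F\cdot\nabla u^\eps<\limsup_{\eps\to0}\int_\Omega F\cdot\nabla u^\eps.
\]
In particular, $u^\eps$ does not converge weakly in $L^1(\Omega;\R^N)$.
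\end{Theorem}

The theorem applies to balls. Hence star-shapedness of $\Omega$, which is listed as a further sufficient condition in \cite[Theorem~1.2]{BGKS} (arXiv version), does not suffice. We claim the necessity of (C2) only in the scale of powers.

Section~\ref{S2} contains the function spaces, a div--curl inequality and the analysis of the cell problem. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{S3}, \ref{S4} and \ref{S5}. Standard facts are collected in two appendices.

\section{Preliminaries}\label{S2}
\subsection{Function spaces related to the problem}
The columns of $\nabla v\in\Mat$ are the gradients of the components $v^i$, and $a\otimes b=ab^T$. Functions in $W^{1,1}_{per}$ are periodic with zero mean. We put
\[
V_0^M=\{v\in W_0^{1,1}(\Omega;\R^N):\nabla v\in L^M\},\qquad V^M_{per}=\{v\in W^{1,1}_{per}(Y;\R^N):\nabla v\in L^M\}.
\]
Conditions (C1) and (C2) provide two ways to localize such functions. Let $\psi\in C^1_c([0,\infty);[0,1])$ equal $1$ near $0$, and let $P=v\otimes v/|v|^2$. Then
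\begin{equation}\label{Tr}
\nabla\big(\psi(|v|)v\big)=\psi(|v|)\nabla v+|v|\psi'(|v|)\nabla v\,P,
\end{equation}
and under (C1) we have $M(y,\xi P)\le M(y,\xi)$, since $M$ is convex and $2P-I$ is orthogonal.

Under (C2) we cut off along well-chosen spheres, as in \cite{BC,RS,KRS}. A \emph{cut-off for the ball} $B(a,2r)$ is a Lipschitz function $\varphi:\R^d\to[0,1]$ with $\varphi=1$ on $B(a,r)$, $\varphi=0$ outside $B(a,2r)$ and $|\nabla\varphi|\le2/r$.

\begin{Lemma}\label{Lcut}
Assume \textup{(C2)}. Let $B=B(a,2r)$, $v\in W^{1,1}(B;\R^N)$ and $\fint_B(m_1(|\nabla v|)+|v|/r)\le\Lambda$ with $\Lambda\ge1$. Then there is a cut-off $\varphi$ for $B$ such that
\[
\fint_Bm_2\Big(\frac{|v||\nabla\varphi|}{C\Lambda}\Big)\le1,\qquad C=C(d,N,m_1,m_2).
\]
\end{Lemma}
\begin{proof}
Replacing $v$ by $v(a+r\,\cdot)/r$, we may take $a=0$ and $r=1$. By Fubini's theorem and Chebyshev's inequality there is $I\subset(1,2)$ with $|I|\ge\frac12$ such that, for $t\in I$, we have $v\in W^{1,1}(\partial B(0,t))$ and
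$\int_{\partial B(0,t)}(m_1(|\nabla v|)+|v|)\le2|B|\Lambda$.
The Poincar\'e inequality and (C2), used in finitely many charts, give $\|v\|_{L^{m_2}(\partial B(0,t))}\le C\Lambda$ for $t\in I$. Take $\varphi(x)=|I\cap(|x|,\infty)|/|I|$.
\end{proof}

\begin{Lemma}\label{Laut}
Let $M=M(\xi)$ be independent of the spatial variable and satisfy \textup{(M2)} and one of \textup{(C1), (C2)}. If $T\in L^{M^*}(\Omega)$ and $\Div T=0$ in $\Omega$, then $\int_\Omega T\cdot\nabla v=0$ for all $v\in V_0^M$. The same holds on $Y$ for periodic solenoidal $T$ and $v\in V^M_{per}$.
\end{Lemma}
\begin{proof}
Extend $v$ by zero. Under (C1) we may assume that $v$ is bounded, because $\int T\cdot\nabla(\psi(|v|/l)v)\to\int T\cdot\nabla v$ as $l\to\infty$ by \eqref{Tr}, Young's inequality and dominated convergence.

Since $\Omega$ is Lipschitz, $\overline\Omega$ is covered by finitely many balls $B(a_j,r_j)$ for which there are closed balls $K_j$ with $(\overline\Omega\cap\overline B(a_j,2r_j))+tK_j\subset\Omega$ for all small $t>0$. Choose cut-offs $\varphi_j$ for $B(a_j,2r_j)$ with $|v||\nabla\varphi_j|\in L^{m_2}$. This is automatic for bounded $v$, and under (C2) we apply Lemma~\ref{Lcut} to a small multiple of $v$. Then $v=\sum_jv_j$, where $v_j=v\varphi_j\prod_{i<j}(1-\varphi_i)$ has gradient in $L^M$.

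If $\varrho_t$ is a mollifier supported in $tK_j$, then $\varrho_t*v_j\in C_c^\infty(\Omega)$, so $\int T\cdot\nabla(\varrho_t*v_j)=0$. By the inequalities of Young and Jensen,
\[
\lambda^2|T\cdot\nabla(\varrho_t*v_j)|\le M^*(\lambda T)+\varrho_t*M(\lambda\nabla v_j).
\]
For small $\lambda>0$ the right-hand side converges in $L^1$ as $t\to0$, and Vitali's theorem gives $\int T\cdot\nabla v_j=0$. In the periodic case one mollifies $v$ itself.
\end{proof}

\subsection{Tools used for homogenization}
Every limit passage in Section~\ref{S4} rests on the next lemma. It is an Orlicz relative of the compensated compactness lemmas in \cite{Zh09,ZP10,BC}. It concerns only the absolutely continuous part of the limit of $T_k\cdot\nabla v_k$, and for this reason the embedding in (C2) need not be compact.

\begin{Lemma}\label{Ldc}
Let $O\subset\R^d$ be bounded and open, and let $M_k$ be $\cN$--functions on $O$ that satisfy \textup{(M2)} with the same $m_1,m_2$. Assume that \textup{(C2)} holds or that all $M_k$ satisfy \textup{(C1)}. Let $v_k\wto v$ in $W^{1,1}(O;\R^N)$, $T_k\wto T$ in $L^1(O;\Mat)$ and $g_k\wto g$ in $L^1(O)$. Suppose that
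\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sup_k\int_O\big(M_k(x,\lambda\nabla v_k)+M_k^*(x,\lambda T_k)\big)<\infty$ for some $\lambda>0$;
\item $\int_OT_k\cdot\nabla\phi=0$ for all compactly supported $\phi\in W^{1,1}(O;\R^N)$ with $\nabla\phi\in L^{M_k}$.
\end{enumerate}
Then
\[
\int_O(g-T\cdot\nabla v)_+\le\liminf_{k\to\infty}\int_O(g_k-T_k\cdot\nabla v_k)_+.
\]
\end{Lemma}
\begin{proof}
By scaling, let $\lambda=1$. The theorem of de la Vall\'ee Poussin gives a superlinear function $\Theta(t)\ge t$ such that
\[
e_k:=1+M_k(x,\nabla v_k)+M_k^*(x,T_k)+\Theta(|g_k|+|T_k|)
\]
is bounded in $L^1$. Put $b_k=(g_k-T_k\cdot\nabla v_k)_+\le e_k$. Pass to a subsequence that realizes the lower limit and along which $e_k\,dx$ and $b_k\,dx$ converge weakly$^*$ to measures $\mu$ and $\beta$ on $O$. Let $\mu',\beta'$ be the densities of their absolutely continuous parts. It suffices to prove that $g-T\cdot\nabla v\le\beta'$ a.e.

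\step1 Almost every $x_0$ is a Lebesgue point of $g$ and $T$ at which $\beta$ has derivative $\beta'(x_0)$ and
\[
|\mu-\mu'(x_0)\,dx|\big(B(x_0,\rho)\big)=o(\rho^d),\qquad\int_{B(x_0,\rho)}|v-\ell|=o(\rho^{d+1}),
\]
where $\ell$ is affine with $\nabla\ell=\nabla v(x_0)$. Fix such a point. Constants $C$ may now depend on $x_0$, but not on $k$ or on the parameters $h,\delta,\rho$ below. With $\omega_k=v_k-\ell$ and $f_k=g_k-T_k\cdot\nabla\ell$ we have
\begin{equation}\label{dc1}
T_k\cdot\nabla\omega_k\ge f_k-b_k,\qquad|T_k\cdot\nabla\omega_k|\le Ce_k.
\end{equation}
Fix $h\in(0,\frac14)$ and $\delta>0$, and let $B=B(x_0,\rho)$. Cover the unit sphere by at most $Ch^{1-d}$ open balls $B(a_j,h)$ with $|a_j|=1$. Put $B_j=B(x_0+\rho a_j,2h\rho)$ and $S=\bigcup_jB_j$. For all small $\rho$, and then for all large $k$,
\begin{equation}\label{dc2}
\fint_{B_j}e_k\le C,\qquad\fint_{B(x_0,2\rho)}e_k\le C,\qquad\int_{B(x_0,2\rho)}|\omega_k|\le\delta\rho^{d+1}.
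\end{equation}
In particular $\int_Se_k\le Ch\rho^d$. Given cut-offs $\varphi_j$ for $B_j$, let $\varphi=\max\{\mathbf 1_B,\max_j\varphi_j\}$. This function is Lipschitz, because $\max_j\varphi_j=1$ near $\partial B$. It equals $1$ on $B$, vanishes outside $B\cup S$, and satisfies $|\nabla\varphi|\le\max_j|\nabla\varphi_j|$. We claim that, if $\delta=\delta(h)$ is small enough,
\begin{equation}\label{dc3}
\int_B(f_k-b_k)\le Ch\rho^d.
\end{equation}
Once this is known, we let $k\to\infty$, divide by $|B|$, and let $\rho\to0$ and then $h\to0$. This gives the desired inequality at $x_0$.

\step2 Assume (C2) and take $\delta=h^{d+1}$. By \eqref{dc2}, Lemma~\ref{Lcut} applies to $\omega_k/2$ on each $B_j$ with $\Lambda\le C$. Let $\varphi_j$ be the resulting cut-offs. Since $m_2^*(|T_k|)\le e_k$, Young's inequality gives $\int|T_k||\omega_k||\nabla\varphi_j|\le C(h\rho)^d$. The function $\varphi\omega_k$ is admissible in (b), so
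\[
\int_BT_k\cdot\nabla\omega_k\le C\int_Se_k+\sum_j\int|T_k||\omega_k||\nabla\varphi_j|\le Ch\rho^d.
\]
Together with \eqref{dc1} this proves \eqref{dc3}.

\step3 Assume (C1) and take arbitrary cut-offs. Since $\int_0dt/t$ diverges, there are $\gamma=\gamma(h)>0$ and a function $\psi$ as in \eqref{Tr} with $\psi=1$ on $[0,\gamma\rho]$, $\psi=0$ on $[h\rho,\infty)$ and $t|\psi'(t)|\le h$. The function $\varphi\psi(|\omega_k|)\omega_k$ is admissible in (b). We have $|T_k\cdot\nabla\omega_kP|\le Ce_k$ for every orthogonal projection $P$, and $\psi(|\omega_k|)|\omega_k||\nabla\varphi|\le2\cdot\mathbf 1_S$. Hence
\[
\int_B\psi(|\omega_k|)\,T_k\cdot\nabla\omega_k\le C\int_Se_k+Ch\int_{B(x_0,2\rho)}e_k\le Ch\rho^d.
\]
By \eqref{dc1} the left-hand side is at least $\int_B(f_k-b_k)-\int_{B\cap\{|\omega_k|>\gamma\rho\}}|f_k|$. As $\Theta$ is superlinear, $|f_k|\le he_k+C_h$ with $C_h$ independent of $k,\delta,\rho$. So the last integral is at most $Ch\rho^d+C_h\delta\rho^d/\gamma$, and \eqref{dc3} follows for $\delta=h\gamma/C_h$.
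\end{proof}

\subsection{Properties of the cell problem}
We start with regular pairs. The proof below uses Lemma~\ref{Labs}, which does not depend on the present section. We write $M^\eps(x,\xi)=M(x/\eps,\xi)$.

\begin{Lemma}\label{Lreg}
Let $(A,M)$ be regular and $F\in L^\infty$. Problem \eqref{P} has exactly one energy solution $u^\eps$ that admits all test functions from $V_0^{M^\eps}$. The cell problem has exactly one energy solution $w_\xi$ that admits all test functions from $V^M_{per}$. Their fluxes $S^\eps=A(\cdot/\eps,\nabla u^\eps)$ and $S_\xi=A(\cdot,\xi+\nabla w_\xi)$ satisfy
\begin{equation}\label{Apr}
\begin{aligned}
\int_\Omega M^\eps(x,\nabla u^\eps)+(M^\eps)^*(x,S^\eps)&\le\int_\Omega m_1^*(2|F|/c),\\
\int_YM(y,\xi+\nabla w_\xi)+M^*(y,S_\xi)&\le m_2(2|\xi|/c).
\end{aligned}
\end{equation}
\end{Lemma}
\begin{proof}
Condition (M2) implies \eqref{Int}. Lemma~\ref{Labs} and the remark following it give energy solutions that admit test functions with gradients in $E^{M^\eps}$ and $E^M$, respectively. Under the $\Delta_2$--condition these spaces are $L^{M^\eps}$ and $L^M$. In the other regular case we apply Lemma~\ref{Laut} to $m(|\xi|)$. Uniqueness follows from (A4). The bounds follow from the energy inequality, (A3) and Young's inequality.
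\end{proof}

Let us check that \eqref{Visc} is a regularization. The added term is the gradient of $\frac1n\tilde m(|\xi|)$, where $\tilde m(t)=\int_0^{2t}m_2(s)\,ds/s$ is an $\cN$--function with $m_2(t)\le\tilde m(t)\le m_2(2t)$. Put $M_n=M+\frac1n\tilde m(|\cdot|)$. Then $\frac1n\tilde m\le M_n\le2\tilde m$, so the pair is regular, and (C1) is inherited from $M$. Condition (A3) holds with the same $c$, because $(f+g)^*(a+b)\le f^*(a)+g^*(b)$.

From now until the end of Section~\ref{S4} we work under the hypotheses of Theorem~\ref{T2} and fix a regularization. After dilating the arguments of $m_1$ and $m_2$, which does not affect (C2), we may take $K=1$ in (R2). We write $E_{n,\xi}=\xi+\nabla w_{n,\xi}$ and $S_{n,\xi}=A_n(\cdot,E_{n,\xi})$. By \eqref{Apr}, all gradients are bounded in $L^{m_1}$ and all fluxes in $L^{m_2^*}$, uniformly in $n$, $\eps$ and bounded $\xi$. In particular they are equi-integrable.

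\begin{Lemma}\label{Lhat}
Along a subsequence, $\hat A_n$ converges locally uniformly to a continuous, strictly monotone map $\hat A$. It satisfies \textup{(A3)} with an $\cN$--function $\hat M(\xi)$ for which \textup{(M2)} and one of \textup{(C1), (C2)} hold.
\end{Lemma}
\begin{proof}
Let $n_k\to\infty$, let $\xi_k,\xi_k'$ be bounded, and put $D_k=\hat A_{n_k}(\xi_k)-\hat A_{n_k}(\xi_k')$. We first show that
\begin{equation}\label{Imp}
D_k\cdot(\xi_k-\xi_k')\to0\quad\text{implies}\quad|\xi_k-\xi_k'|+|D_k|\to0.
\end{equation}
Denote the corresponding fields by $E_k,S_k,E_k',S_k'$. By Lemma~\ref{Lreg}, $D_k\cdot(\xi_k-\xi'_k)$ is the integral of the nonnegative function $(S_k-S_k')\cdot(E_k-E_k')$. Arguing along subsequences, we may assume that this function tends to $0$ a.e. Then (R1), (A1) and (A4) give, for every $R$,
\[
\big(|E_k-E_k'|+|S_k-S_k'|\big)\mathbf 1_{\{|E_k|+|E_k'|\le R\}}\to0\quad\text{a.e.}
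\]
The excluded sets have measure at most $C/R$. So both differences tend to zero in measure, and in $L^1$ by equi-integrability. Taking means proves \eqref{Imp}.

The $\hat A_n$ are locally uniformly bounded. By \eqref{Imp}, $D_k\to0$ whenever $\xi_k-\xi_k'\to0$. The Arzel\`a--Ascoli argument therefore gives a locally uniformly convergent subsequence with a continuous limit $\hat A$. This limit is monotone, and strictly so by \eqref{Imp}.

Finally, let $\hat M_n(\xi)=\inf\{\int_YM_n(y,\xi+\nabla w):w\in V^{M_n}_{per}\}$. These functions are convex and even, satisfy (M2) by Jensen's inequality, and inherit (C1) from $M_n$. A further subsequence converges locally uniformly to a function $\hat M$ with the same properties. For all $\eta$ and all $w\in V^{M_n}_{per}$,
\[
\hat A_n(\xi)\cdot\eta=\int_YS_{n,\xi}\cdot(\eta+\nabla w)\le\int_YM_n^*(y,S_{n,\xi})+\int_YM_n(y,\eta+\nabla w).
\]
Consequently
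\[
\hat A_n(\xi)\cdot\xi=\int_YS_{n,\xi}\cdot E_{n,\xi}\ge c\big(\hat M_n(\xi)+\hat A_n(\xi)\cdot\eta-\hat M_n(\eta)\big).
\]
Let $n\to\infty$ and take the supremum over $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}
We prove a statement that covers the Dirichlet problem and the cell problem at once.

\begin{Lemma}\label{Labs}
Assume \textup{(A1), (A3), (A4)} and \eqref{Int}. Let $X$ be a closed subspace of $L^1(\Omega;\Mat)$, $G\in E^M$ and $F\in E^{M^*}$. Then there is $E\in G+X$ with $A(\cdot,E)\cdot E\in L^1$ such that
\begin{equation}\label{AVI}
\int_\Omega(A(x,E)-F)\cdot(E-E')\le0\quad\text{for all }E'\in G+X\text{ with }\int_\Omega M(x,E'/c)<\infty.
\end{equation}
\end{Lemma}

Take $E'=G+tV$ with $V\in X\cap E^M$ and $t\in\R$. This yields $\int(A(x,E)-F)\cdot V=0$ and, for $t=0$, the energy inequality. Theorem~\ref{T1} is therefore the case $X=\nabla W^{1,1}_0$, $G=0$. The cell problem is the case $\Omega=Y$, $X=\nabla W^{1,1}_{per}$, $G=\xi$, $F=0$.

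The difficulty is that gradients in $L^M$ need not be orthogonal to solenoidal fields in $L^{M^*}$. We replace orthogonality by a sign condition, imposed on a maximal family of such pairs. The tools are Fitzpatrick's function \cite{Fi} and a finite intersection argument in the spirit of Debrunner and Flor \cite{DF}; see \cite{Si} for these methods in monotone operator theory.

\begin{proof}[Proof of Lemma~\ref{Labs}]
\textbf{Step 1}: We describe the graph of $A$ by convex functions. For pairs of matrices $z=(\xi,\eta)$ and $z'=(\xi',\eta')$ put
\[
\pi(z)=\xi\cdot\eta,\qquad[z,z']=\xi\cdot\eta'+\xi'\cdot\eta,\qquad\cM(z)=M(x,\xi)+M^*(x,\eta).
\]
Here and below the variable $x$ is suppressed. We have $\pi(z-z')=\pi(z)-[z,z']+\pi(z')$, and $\cM$ is its own conjugate with respect to $[\cdot,\cdot]$. Let $\{\xi_j\}$ be dense in $\Mat$ and $a_j=(\xi_j,A(x,\xi_j))$. By (A3) and Young's inequality,
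$c\cM(a_j)\le\pi(a_j)\le cM(x,2\xi_j/c)\in L^1$. Define
\[
\Phi(z)=\sup_j\big([z,a_j]-\pi(a_j)\big)=\pi(z)-\inf_j\pi(z-a_j),\qquad L(z)=\sup_{z'}\big([z,z']-\Phi(z')\big).
\]
By monotonicity and (B1) from Appendix~\ref{AppB}, $\Phi(z)\ge\pi(z)$, with equality exactly when $\eta=A(x,\xi)$. Moreover,
\begin{equation}\label{Fitz}
\Phi(z)\le c\cM(z/c),\qquad L\ge c\cM,\qquad L\ge\Phi\ge\pi,\qquad L(a_j)=\pi(a_j).
\end{equation}
The first inequality follows from $[z,a_j]\le c\cM(z/c)+c\cM(a_j)$, and the second is its conjugate. For the third take $z'=a_j$. The last relation follows from $\Phi(z')\ge[z',a_j]-\pi(a_j)$. Both $\Phi$ and $L$ are countable suprema of functions that are measurable in $x$ and affine in $z$.

\step2 We choose the maximal family. For $z\in L^M\times L^{M^*}$ write $\Pi(z)=\int_\Omega\pi(z)$. Let $X^\perp\subset L^\infty$ be the annihilator of $X$, and put $Z=(X\cap L^\infty)\times X^\perp$, $g=(G,F)$,
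\begin{align*}
\mathcal K&=\Big\{r\in L^M\times L^{M^*}:\ \int_\Omega\Phi(r)<\infty,\ \ \int_\Omega[r-g,\zeta]=0\text{ for all }\zeta\in Z\Big\},\\
\cR_0&=\Big\{(E',F+T):\ E'\in G+X,\ \int_\Omega M(x,E'/c)<\infty,\ T\in X^\perp\Big\}.
\end{align*}
By the Hahn--Banach theorem, the first component of each $r\in\mathcal K$ lies in $G+X$. By \eqref{Fitz} and \eqref{Int} we have $g+Z\subset\cR_0\subset\mathcal K$. Also $\Pi(r-r')=0$ for $r,r'\in\cR_0$. Zorn's lemma gives a set $\cR$ that is maximal subject to
\begin{equation}\label{Anti}
\cR_0\subset\cR\subset\mathcal K,\qquad\Pi(r-r')\le0\quad\text{for all }r,r'\in\cR.
\end{equation}

\step3 For $r\in\cR$ and $z\in L^1\times L^1$ define
\[
J_r(z)=\int_\Omega\big(L(z)-[z,r]+\pi(r)\big).
\]
We look for $z$ with $J_r(z)\le0$ for all $r\in\cR$. The integrand is convex and lower semicontinuous in $z$, and it is bounded below by $\pi(r)-\Phi(r)\in L^1$. By Fatou's lemma and convexity, $J_r$ is weakly lower semicontinuous on $L^1\times L^1$.

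Young's inequality gives $J_g(z)\ge\frac c2\int\cM(z)-C$, and also $R|z|\le\cM(z)+\sup_{|z'|\le R}\cM(z')$ for all $R$. By \eqref{Int} and the Dunford--Pettis theorem, the sublevel sets of $J_g$ are weakly compact. It is therefore enough to show the following: for all $r_1,\dots,r_m\in\cR$ and $\delta>0$ there is $z$ with $J_{r_i}(z)<\delta$ for every $i$.

The convex set $D=\{z:\int L(z)<\infty\}$ is contained in $L^M\times L^{M^*}$, and on it
\begin{equation}\label{Jr}
J_r(z)=\int_\Omega(L-\pi)(z)+\Pi(z-r).
\end{equation}
Suppose that no $z\in D$ is as required. Separate $(\delta,\dots,\delta)$ from the open convex set of those $t\in\R^m$ for which some $z\in D$ has $J_{r_i}(z)<t_i$ for all $i$. This gives $\lambda_i\ge0$ with $\sum\lambda_i=1$ and $\sum\lambda_iJ_{r_i}\ge\delta$ on $D$. Let $\bar r=\sum\lambda_ir_i$. Since $\Pi$ is a quadratic form, \eqref{Anti} yields
\[
\sum_i\lambda_i\Pi(z-r_i)=\Pi(z-\bar r)+\frac12\sum_{i,j}\lambda_i\lambda_j\Pi(r_i-r_j)\le\Pi(z-\bar r).
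\]
Let $z_l(x)$ be the first of $a_1(x),\dots,a_l(x)$ that minimizes $\pi(a_j(x)-\bar r(x))$. Then $z_l\in D$ and $L(z_l)=\pi(z_l)$. By monotone convergence,
\[
\delta\le\int_\Omega\min_{j\le l}\pi(a_j-\bar r)\longrightarrow\int_\Omega(\pi-\Phi)(\bar r)\le0\qquad(l\to\infty),
\]
which is a contradiction.

\step4 Let $z$ satisfy $J_r(z)\le0$ for all $r\in\cR$. From $J_g(z)\le0$ we get $z\in D$. For $\zeta\in Z$ we have $0\ge J_{g+\zeta}(z)=J_g(z)-\int[z-g,\zeta]$. As $Z$ is a linear space, the last integral vanishes, and so $z\in\mathcal K$. By \eqref{Jr}, $\Pi(z-r)\le0$ for all $r\in\cR$. The maximality of $\cR$ now forces $z\in\cR$.

We may therefore take $r=z$ in \eqref{Jr}, which gives $\int(L-\pi)(z)\le0$. By \eqref{Fitz}, $\Phi(z)=\pi(z)$ a.e. Hence $z=(E,A(\cdot,E))$ with $E\in G+X$. The inequality $\Pi(z-r)\le0$ for $r=(E',F)\in\cR_0$ is \eqref{AVI}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}
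We work along the subsequence from Lemma~\ref{Lhat}. Problem \eqref{HP} has an energy solution by Theorem~\ref{T1}. If $u_1,u_2$ are two of them, Lemma~\ref{Laut} for $\hat M$ gives $\int(\hat A(\nabla u_1)-\hat A(\nabla u_2))\cdot\nabla(u_1-u_2)=0$, so $u_1=u_2$. This proves (i). In each application of Lemma~\ref{Ldc} below, hypothesis (a) holds with $\lambda=\frac13$ by \eqref{Apr} and convexity.

\step1 We prove (ii). Cluster points exist by equi-integrability. Fix $\eps$ and consider a subsequence along which $u_n^\eps\wto u^\eps$ in $W_0^{1,1}$ and $S_n:=A_n(\cdot/\eps,\nabla u_n^\eps)\wto S$ in $L^1$. Fix $\eta\in\Mat$. The functions $A_n(\cdot/\eps,\eta)$ converge a.e. They are uniformly bounded, because $c\,m_2^*(|A_n(y,\eta)|)\le|A_n(y,\eta)||\eta|$. Apply Lemma~\ref{Ldc} with
\[
v_n=u_n^\eps,\qquad T_n=S_n-F,\qquad g_n=S_n\cdot\eta+A_n(\cdot/\eps,\eta)\cdot(\nabla u_n^\eps-\eta)-F\cdot\nabla u_n^\eps.
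\]
Hypothesis (b) holds by Lemma~\ref{Lreg}, $g_n$ converges weakly by (B2), and $g_n\le T_n\cdot\nabla v_n$ by monotonicity. We obtain $(S-A(\cdot/\eps,\eta))\cdot(\nabla u^\eps-\eta)\ge0$ a.e. By (B1), $S=A(\cdot/\eps,\nabla u^\eps)$.

Clearly $\Div S=\Div F$. A second application of Lemma~\ref{Ldc}, with $T_n=F-S_n$ and $g_n=F\cdot\nabla u_n^\eps$, gives
\begin{equation}\label{En}
\int_\Omega S\cdot\nabla u^\eps\le\liminf_n\int_\Omega S_n\cdot\nabla u_n^\eps=\lim_n\int_\Omega F\cdot\nabla u_n^\eps=\int_\Omega F\cdot\nabla u^\eps.
\end{equation}
Thus $u^\eps$ is an energy solution.

The same argument applies on $Y$, with $F=0$ and $v_n=\xi^Ty+w_{n,\xi}$. If $w_{n,\xi}\wto w_\xi$ along a subsequence, it shows that $S_{n,\xi}\wto S_\xi:=A(\cdot,\xi+\nabla w_\xi)$. Hence $S_\xi$ is solenoidal in $\R^d$ and has mean $\hat A(\xi)$. The analogue of \eqref{En} is $\int_YS_\xi\cdot(\xi+\nabla w_\xi)\le\lim\hat A_n(\xi)\cdot\xi=\int_YS_\xi\cdot\xi$, which is the energy inequality.

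\step2 Let $n_k\to\infty$ and $\eps_k\to0$ be arbitrary. We show that $u_k:=u^{\eps_k}_{n_k}$ and its flux $S_k$ converge weakly to $u$ and $\hat A(\nabla u)$. Along a subsequence, $u_k\wto\bar u$ and $S_k\wto S$. For fixed $\xi$ put
\[
v_k=u_k-\xi^Tx-\eps_kw_{n_k,\xi}(\cdot/\eps_k),\qquad T_k=S_k-F-S_{n_k,\xi}(\cdot/\eps_k),\qquad g_k=-F\cdot\nabla v_k.
\]
By (B3), $v_k\wto\bar u-\xi^Tx$ in $W^{1,1}$ and $T_k\wto S-F-\hat A(\xi)$ in $L^1$. To verify (b), let $\phi$ be compactly supported with gradient in $L^{M_k}$, where $M_k=M_{n_k}^{\eps_k}$. Up to a constant, the locally finite sum $\tilde\phi(y)=\sum_{j\in\mathbb Z^d}\phi(\eps_k(y+j))$ belongs to $V_{per}^{M_{n_k}}$. Therefore
\[
\int_\Omega S_{n_k,\xi}(x/\eps_k)\cdot\nabla\phi\,dx=\eps_k^{d-1}\int_YS_{n_k,\xi}\cdot\nabla\tilde\phi\,dy=0,
\]
and (b) follows from Lemma~\ref{Lreg}. By monotonicity $g_k\le T_k\cdot\nabla v_k$. So Lemma~\ref{Ldc} gives $(S-\hat A(\xi))\cdot(\nabla\bar u-\xi)\ge0$ a.e., and $S=\hat A(\nabla\bar u)$ by (B1). The energy inequality follows exactly as in \eqref{En}. Hence $\bar u=u$ by (i), and the whole sequence converges.

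\step3 We prove (iii). All pairs consisting of $\nabla u_n^\eps$ and its flux lie in one weakly compact subset of $L^1\times L^1$, on which the weak topology is metrizable. Let $\eps_k\to0$. By Step~1 there are $n_k\ge k$ such that the pair belonging to $u_{n_k}^{\eps_k}$ is within distance $1/k$ of $(\nabla u^{\eps_k},A(\cdot/\eps_k,\nabla u^{\eps_k}))$. Step~2 completes the proof.\qed

\medskip
Let us identify the solutions of \cite{BGKS} among ours. If $M$ satisfies the $\Delta_2$--condition, they are obtained from the constant regularization $A_n=A$. Suppose that $M^*$ satisfies it. Then the solution $\tilde u$ of \cite{BGKS} has a gradient that is a weak$^*$ limit in $L^{M^\eps}$ of gradients of test functions. Let $u^\eps$ be a cluster point for \eqref{Visc}. The difference $T$ of the two fluxes is solenoidal and belongs to $E^{(M^\eps)^*}\subset L^{m_2^*}$. It annihilates $\nabla\tilde u$. By Lemma~\ref{Laut} it also annihilates $\nabla u_n^\eps\in L^{m_2}$, and hence the weak$^*$ limit $\nabla u^\eps$. By (A4), $u^\eps=\tilde u$. The same reasoning applies to the cell problem.

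\section{Proof of Theorem~\ref{T3}}\label{S5}
As in Zhikov's examples of the Lavrentiev phenomenon \cite{Zh95} (see also \cite{BDS}), we start from a gradient and a solenoidal field that are pointwise orthogonal although their means are not. In our case they are singular along parallel lines. Around these lines we place a sparse sequence of thin tubes, which deform like the bending fibres of \cite{PS}. A tube makes the singular gradient cheap to approximate, but only when $\eps$ lies in a window determined by its radius. Between two windows the medium is much stiffer. In contrast with \cite{PS}, the periodic structure does not depend on $\eps$.

In this section $n=d-1$, $y=(z,y_d)$ and $x=(x',x_d)$. All periodic functions depend only on $z\in\mathbb T^n=[-\frac12,\frac12]^n$. We write $r=|z|$ and, for such a function $g$, $g^\eps(x)=g(x'/\eps)$. The standard bases of $\R^d$ and $\R^N$ are $(e_j)$ and $(f_i)$, and $\nabla'$ is the gradient with its last row replaced by zero. By hypothesis $n/q<n/p-1$, so we can fix $\alpha$ such that
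\[
0<a:=\alpha-\frac nq<b:=\frac np-1-\alpha.
\]

\begin{Lemma}\label{Lpair}
There are $U:[-\frac12,\frac12]^n\to\R^N$ and $\sigma:\mathbb T^n\to\Mat$ such that $U-z_2f_2$ and $\sigma$ are smooth on $\mathbb T^n\setminus\{0\}$ and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|U|+r|\nabla U|\le Cr^{-\alpha}$ and $|\sigma|\le Cr^{\alpha+1-n}$;
\item $\sigma$ has zero last row, $\Div\sigma=0$ in distributions, and $\int_{\mathbb T^n}\sigma=e_2\otimes f_2$;
\item $\sigma\cdot\nabla U=0$ for $z\ne0$;
\item the first column of $\sigma$ vanishes on $\{8^{-j}<r<4\cdot8^{-j}\}$ for all large $j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Only the first two components of $U$ and columns of $\sigma$ will be nonzero. Choose smooth functions $h_1,h_2$ on $(0,\infty)$ and a smooth $1$--periodic function $\gamma$ such that
\begin{itemize}
\item $h_1=r^{-\alpha}$ for $r\le\frac18$, $h_1'<0$ on $(0,\frac14)$, and $h_1=0$ for $r\ge\frac14$;
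\item $h_2>0$, $h_2=r$ for $r\ge\frac14$, $h_2(r/8)=8^\alpha h_2(r)$ for $r\le\frac18$, and $h_2$ is constant on $[8^{-j},4\cdot8^{-j}]$ for each $j\ge2$;
\item $\gamma=0$ on $[-\frac18,\frac18]$ and $\gamma'<0$ on $(\frac18,\frac38)$.
\end{itemize}
Put $U^1=h_1(r)+\gamma(z_1)$ and $U^2=h_2(r)z_2/r$. The determinant $\Delta=\partial_1U^1\partial_2U^2-\partial_2U^1\partial_1U^2$ equals $h_1'h_2z_1/r^2$ on the half-ball $\{r<\frac18,\,z_1>0\}$. It equals $(h_1'+\gamma')h_2/r$ on the segment $\{te_1:0<t<\frac38\}$, and $\gamma'(z_1)$ on the slab $\{\frac14<z_1<\frac38\}$. These three sets therefore lie in one connected component $O$ of $\{\Delta\ne0\}\subset\mathbb T^n\setminus\{0\}$.

Take $\theta\in C_c^\infty(\frac14,\frac38)$ and $\vartheta\in C_c^\infty(\mathbb S^{n-1}\cap\{z_1>0\})$, each with integral $1$. Take a smooth $h_0$ that is supported in $[0,\frac18)$ and equals $1$ near $0$, and let $H_0=h_0(r)\vartheta(z/r)z/r^n$. Away from the origin, $\Div H_0=h_0'\vartheta r^{1-n}$, whose integral is $-1$. So $\theta(z_1)+\Div H_0\in C_c^\infty(O)$ has zero integral. Since $O$ is connected, it is the divergence of a field in $C_c^\infty(O;\R^n)$. Subtracting that field from $H_0$, we obtain a smooth field $H$ on $\mathbb T^n\setminus\{0\}$, supported in $O$, with
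\[
\Div H=-\theta(z_1),\qquad H=\vartheta(z/r)\,z/r^n\ \text{ near }0.
\]
On $O$ define $\ell_1,\ell_2\in\operatorname{span}(e_1,e_2)$ by $\ell_i\cdot\nabla U^j=\delta_{ij}$. Put $H^1=(H\cdot\nabla U^2)\ell_2$ and $H^2=H-H^1$, so that $H^i\cdot\nabla U^i=0$ for $i=1,2$. The skew-symmetric matrices $B^i=\ell_i\otimes H^i-H^i\otimes\ell_i$, extended by zero outside $O$, satisfy $(B^i)^T\nabla U^i=H^i$. Define the columns of $\sigma$ by
\[
\sigma^i_j=\theta(z_1)\delta_{i2}\delta_{j2}+\sum_l\partial_lB^i_{jl}\qquad(i=1,2,\ j\le n).
\]
By skew-symmetry, $\sigma\cdot\nabla U=\theta\,\partial_2U^2+\Div(H^1+H^2)$. This vanishes, because $U^2=z_2$ on the slab. So (c) holds.

Near the origin, $U(z/8)=8^\alpha U(z)$ and $B^i(z/8)=8^{n-2-\alpha}B^i(z)$. This gives (a) and $B^i\in W^{1,1}(\mathbb T^n)$, and (b) follows. On the annuli in (d), $H$ is radial and $U^2$ is constant along rays. Hence $H^1=0$ and $B^1=0$ there.
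\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\textbf{Step 1}: We define $M$. Choose inductively $r_k\in\{8^{-j}:j\ge2\}$ and $\rho_k>0$, with $r_1$ so small that Lemma~\ref{Lpair}(d) applies, such that
\begin{equation}\label{Rad}
4\rho_k\le r_k,\qquad\rho_k^{a/2}\le r_k^{n+2},\qquad4r_{k+1}\le\rho_k.
\end{equation}
Fix smooth $\eta,\kappa:[0,\infty)\to[0,1]$ with $\eta=0$ on $[0,2]$, $\eta=1$ on $[3,\infty)$, $\kappa=1$ on $[2,3]$ and $\operatorname{supp}\kappa\subset(1,4)$. Write $\eta_t=\eta(r/t)$, $\kappa_t=\kappa(r/t)$ and $D_k=\{r_k<r<4r_k\}$. Define the smooth periodic functions
\[
w_k=\eta_{r_k}U-z_2f_2,\qquad E_k=e_2\otimes f_2+\nabla w_k=\nabla(\eta_{r_k}U),\qquad V_k=r_k^{-\alpha}\kappa_{r_k}f_1.
\]
By Lemma~\ref{Lpair}(a), their norms on $\mathbb T^n$ satisfy
\begin{equation}\label{Norms}
\|E_k\|_p\le C,\qquad\|w_k\|_q\le Cr_k^{-a},\qquad\|V_k\|_p+\|\nabla V_k\|_p\le Cr_k^b.
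\end{equation}
By (a) and (c), the function $\sigma\cdot E_k=\sigma\cdot(\nabla\eta_{r_k}\otimes U)$ is supported in $\{2r_k\le r\le3r_k\}$ and bounded by $Cr_k^{-n}$. Put
\[
\tau=-\sum_kr_k^\alpha(\sigma\cdot E_k)f_1,\qquad S=\sigma+e_d\otimes\tau.
\]
Then $|S|\le Cr^{\alpha-n}$. The mean of $S$ is $\bar S=e_2\otimes f_2+e_d\otimes\bar\tau$ with $\bar\tau$ parallel to $f_1$. By construction and by (d),
\begin{equation}\label{Orth}
S\cdot(E_k+e_d\otimes V_k)=0\ \text{ a.e.},\qquad S\cdot(e_j\otimes f_1)=0\ \text{ on }D_k\text{ for }j\le n.
\end{equation}
The functions $\nu=r^{n-\alpha+a/2}S$ and $\chi=r^{a/2}\sum_k\kappa_{\rho_k}$ are continuous on $\mathbb T^n$, with value $0$ at the origin, and $\chi$ vanishes on every $D_k$. We set
\[
M(y,\xi)=\frac1p|\xi|^p+\frac1q|\nu(z)\cdot\xi|^q+\frac1q|\chi(z)\,\xi^Te_d|^q,\qquad A=D_\xi M.
\]
This function is strictly convex in $\xi$, and $A\cdot\xi=M+M^*(y,A)$. So (A1)--(A4) hold with $c=1$. The inequalities $2^pM(y,\xi)\le M(y,2\xi)\le2^qM(y,\xi)$ give the $\Delta_2$--condition for $M^*$ and $M$.

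For parameters $\lambda>0$ and $\mu\ge1$, to be fixed in Step~4, let
\[
\phi(x)=x_d\cos(\mu x_2),\qquad F=\lambda\phi\bar S,\qquad P_\eps=\int_\Omega F\cdot\nabla u^\eps,
\]
where $u^\eps$ are arbitrary energy solutions. By \eqref{EI},
\begin{equation}\label{En3}
\|\nabla u^\eps\|_p^p+\|\nu^\eps\cdot\nabla u^\eps\|_q^q+\|\chi^\eps\partial_du^\eps\|_q^q\le P_\eps\le\|F\|_{p'}\|\nabla u^\eps\|_p,
\end{equation}
so all these quantities are bounded uniformly in $\eps$. In what follows, the constants $C,C_1,C_2$ do not depend on $k,\lambda,\mu$. The symbols $o$ and $O$ refer to $k\to\infty$ with $\lambda,\mu$ fixed.

\step2 We bound $P_\eps$ from below for $\eps=\eps_k:=r_k^{(a+b)/2}$. For $v\in C_c^\infty(\Omega;\R^N)$, the equation, Young's inequality and \eqref{EI} give
\begin{equation}\label{Low}
\int_\Omega\big(F\cdot\nabla v-M^\eps(x,\nabla v)\big)\le\int_\Omega(M^\eps)^*\big(x,A(x/\eps,\nabla u^\eps)\big)\le P_\eps.
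\end{equation}
Fix $\Psi_0\in C_c^\infty(\Omega)$ with $\int\Psi_0=-1$. Put $\Psi=\sin(\mu x_2)\Psi_0$, $\psi=\partial_d\Psi$ and
\[
v_k=\psi f_2+\eps\,\partial_2\psi\,w_k^\eps+\partial_2\Psi\,V_k^\eps.
\]
Then $\nabla v_k=\Xi_k+R_k$, where
\begin{align*}
\Xi_k&=\partial_2\psi\,(E_k+e_d\otimes V_k)^\eps+\nabla'(\partial_2\Psi\,V_k^\eps),\\
R_k&=(\nabla\psi-\partial_2\psi\,e_2)\otimes f_2+\eps\nabla\partial_2\psi\otimes w_k^\eps.
\end{align*}
By \eqref{Orth}, $\nu^\eps\cdot\Xi_k=0$. Since $\chi V_k=0$, also $\chi^\eps\Xi_k^Te_d=0$. Thus $\Xi_k$ enters only the first term of $M$. We have $|\partial_2\psi|\le C\mu$ and $|\partial_j\psi|\le C$ for $j\ne2$. Moreover $\eps r_k^{-a}=r_k^b/\eps\to0$. So \eqref{Norms} and (B3) yield
\[
\|\Xi_k\|_p\le C\mu+o(1),\qquad\|R_k\|_q\le C+o(1),\qquad v_k\to\psi f_2\ \text{ in }L^1.
\]
It follows that $\int M^\eps(x,\nabla v_k)\le C_1\mu^p+o(1)$ and, after integration by parts, that
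\[
\int_\Omega F\cdot\nabla v_k\to\lambda\int_\Omega\phi\,\partial_2\psi=-\lambda\mu\int_\Omega\sin^2(\mu x_2)\Psi_0.
\]
The last integral tends to $-\frac12$ as $\mu\to\infty$. For all large $\mu$, \eqref{Low} therefore gives
\begin{equation}\label{Soft}
\liminf_{k\to\infty}P_{\eps_k}\ge\tfrac14\lambda\mu-C_1\mu^p.
\end{equation}

\step3 We bound $P_\eps$ from above for $\eps=\eps_k':=r_k^{n+1}$. The field $T_k=\eta_{\rho_k}S$ is smooth. Its divergence $G_k=\sigma^T\nabla\eta_{\rho_k}$ is supported in $\{2\rho_k\le r\le3\rho_k\}$ and bounded by $C\rho_k^{\alpha-n}$. On that set $\chi\ge\rho_k^{a/2}$, so by \eqref{Rad}
\begin{equation}\label{Gk}
\|G_k/\chi\|_{q'}\le C\rho_k^{a/2}\le Cr_k\eps.
\end{equation}
We modify $\phi$ so that it does not depend on $x'$ near the singular lines. Let $\zeta$ be smooth and $1$--periodic with $\zeta(t)=t$ for $|t|\le\frac18$, and put
\[
\phi_\eps(x)=x_d\cos\big(\mu x_2-\mu\eps\zeta(x_2/\eps)\big).
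\]
Note that $\phi_\eps=\partial_d(\frac12x_d\phi_\eps)$ and that $G_k^\eps$ does not depend on $x_d$. Since $u^\eps\in W_0^{1,1}$, two integrations by parts give
\begin{equation}\label{IBP}
\int_\Omega T_k^\eps\cdot(\nabla\phi_\eps\otimes u^\eps)=-\int_\Omega\phi_\eps T_k^\eps\cdot\nabla u^\eps+\frac1{2\eps}\int_\Omega x_d\phi_\eps G_k^\eps\cdot\partial_du^\eps.
\end{equation}
The last term is $o(1)$ by \eqref{Gk} and \eqref{En3}. Furthermore $|T_k\cdot\xi|\le r^{\alpha-n-a/2}|\nu\cdot\xi|$, and $r^{\alpha-n-a/2}\in L^{q'}(\mathbb T^n)$ because $\alpha-a/2>n/q$. So the first term on the right is at most $CP_\eps^{1/q}$ in modulus.

For the left-hand side we write
\[
(T_k^\eps)^T\nabla\phi_\eps=(\partial_2\phi+O(\eps))\,g^\eps+(\partial_d\phi+O(\eps))\,\tau_k^\eps,
\]
where $g=(1-\zeta'(z_2))\sigma^Te_2$ and $\tau_k=\eta_{\rho_k}\tau$. The function $g$ vanishes near the origin, so it is bounded. Its mean is $f_2$, as one sees by testing $\Div\sigma=0$ with $\zeta(z_2)$. The function $\tau_k$ vanishes for $r<r_k$, so $\eps\|\tau_k\|_\infty\le C\eps r_k^{-n}\to0$. Its mean tends to $\bar\tau$. We apply (B4) to $g$ and $\partial_2\phi\,u^\eps$, and to $\tau_k$ and $\partial_d\phi\,u^\eps$. This shows that the left-hand side of \eqref{IBP} equals
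\[
\int_\Omega\bar S\cdot(\nabla\phi\otimes u^\eps)+o(1)=-P_\eps/\lambda+o(1).
\]
Hence $P_\eps\le C\lambda P_\eps^{1/q}+o(1)$, and so
\begin{equation}\label{Stiff}
\limsup_{k\to\infty}P_{\eps_k'}\le C_2\lambda^{q'}.
\end{equation}

\step4 Take $\lambda=8C_1\mu^{p-1}$. The right-hand sides of \eqref{Soft} and \eqref{Stiff} become $C_1\mu^p$ and $C\mu^{(p-1)q'}$. Since $q>p$, we have $(p-1)q'<p$, so the first exceeds the second for large $\mu$. This is the asserted inequality. As $P_\eps=-\int_\Omega\Div F\cdot u^\eps$, the family $u^\eps$ has no weak limit in $L^1$.
\end{proof}

\appendix
\section{Musielak--Orlicz spaces}\label{AppA}
An $\cN$--function is a Carath\'eodory function $M(x,\xi)\ge0$ that is convex and even in $\xi$, vanishes only at $\xi=0$, and for which $M(x,\xi)/|\xi|$ tends to $0$ as $\xi\to0$ and to $\infty$ as $|\xi|\to\infty$. Its conjugate is $M^*(x,\eta)=\sup_\xi(\xi\cdot\eta-M(x,\xi))$, and Young's inequality reads $|\xi\cdot\eta|\le M(x,\xi)+M^*(x,\eta)$.

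The space $L^M$ consists of the fields $V$ with $\int M(x,\lambda V)<\infty$ for some $\lambda>0$, and it carries the Luxemburg norm. The space $E^M$ consists of those for which the integral is finite for all $\lambda$. Under \eqref{Int} we have $L^\infty\subset E^M\subset L^M\subset L^1$ and $L^M=(E^{M^*})^*$. The $\Delta_2$--condition means that $M(x,2\xi)\le CM(x,\xi)+h(x)$ with $h\in L^1$. It implies $E^M=L^M$. Condition (M2) implies $m_2^*(|\eta|)\le M^*(y,\eta)\le m_1^*(|\eta|)$. For more on these spaces see \cite{Book}.

\section{Auxiliary tools}\label{AppB}
\begin{enumerate}[label=(B\arabic*)]
\item If $a:\Mat\to\Mat$ is continuous and $(\eta-a(\xi'))\cdot(\xi-\xi')\ge0$ for all $\xi'$ in a dense set, then $\eta=a(\xi)$. Indeed, the inequality extends to $\xi'=\xi-t\zeta$. Divide it by $t$ and let $t\downarrow0$.
\item If $g_k\wto g$ in $L^1$, and $h_k\to h$ a.e.\ with $h_k$ uniformly bounded, then $g_kh_k\wto gh$ in $L^1$. This follows from Egorov's theorem.
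\item For periodic $g$ and $\eps\le1$ we have $\int_\Omega|g(x/\eps)|\,dx\le C\int_Y|g|$. Suppose that periodic functions $g_k$ are bounded in $L^m(Y)$ for an $\cN$--function $m$ on $[0,\infty)$, that $\int_Yg_k\to\bar g$, and that $\eps_k\to0$. Then $g_k(\cdot/\eps_k)\wto\bar g$ in $L^1(\Omega)$. Indeed, the sequence is equi-integrable by the first assertion, and convergence against $C_c(\Omega)$ is checked cell by cell.
\item For periodic $g\in L^\infty$ with mean $\bar g$ and for $v\in W_0^{1,1}(\Omega)$,
\[
\Big|\int_\Omega(g(x/\eps)-\bar g)\cdot v\,dx\Big|\le C\eps\|g\|_\infty\|\nabla v\|_1.
\]
To see this, extend $v$ by zero and use the Poincar\'e inequality on each cell.
\end{enumerate}

\end{document}
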